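\documentclass{elsarticle}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{exam}[thm]{Example}
\newproof{proof}{Proof}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\norm}{\mathfrak n}
\newcommand{\vol}{\mathfrak v}

\begin{document}

\begin{frontmatter}

\title{Regular quadratic forms over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic lattice over the $S$-integers of a global field $K$ is called regular if it satisfies the local-global principle for the representation of elements, and definite if it is anisotropic at every place in $S$. Let $K$ be a function field with constant field $\F_q$, $q$ odd, which admits a definite regular ternary lattice. We prove that $K$ has genus zero if $q\geq 5$ and genus at most ten if $q=3$, and that the degrees of $S$ and of the reduced discriminant of the lattice are bounded by an absolute constant. Hence for each odd $q$ there are only finitely many such lattices up to similarity, even when $K$ and $S$ vary. The same holds for quaternary lattices when $S$ contains a place of degree one. This extends the finiteness theorem of Chan and Daniels from the ring $\F_q[t]$ to all function fields at once. We also show that the finiteness fails over every global field of characteristic two.
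\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $K$ be a global field, $S$ be a nonempty finite set of places containing the archimedean ones, and $\OO_S$ be the ring of $S$-integers. Let $L$ be an $\OO_S$-lattice on a nondegenerate quadratic space $(V,Q)$. For $a\in K$, the Hasse--Minkowski theorem decides by local conditions whether the equation
\begin{equation}\label{basic}
Q(x)=a
\end{equation}
has a solution in $V$. The corresponding conditions for a solution in $L$ are that \eqref{basic} be soluble in $V_v$ for all $v\in S$ and in $L_v$ for all $v\notin S$. When they hold we say that $a$ is {\em locally represented} by $L$. They are seldom sufficient, and $L$ is called {\em regular} if it represents every element that it represents locally. We are concerned with {\em definite} lattices, those for which $V_v$ is anisotropic for every $v\in S$, so that strong approximation is not available.

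Watson \cite{w1,w2} proved that, up to similarity, the definite regular ternary $\Z$-lattices are finite in number, and Jagy, Kaplansky and Schiemann \cite{jks} listed the candidates. Chan and Icaza \cite{ci} obtained the finiteness over any one totally real number field. It is a harder matter to let the field vary. The best known problem of this type is Kitaoka's conjecture that only finitely many totally real fields admit a universal classical ternary form, which has just been settled by Kala, Kominers, Oller and Yatsyna \cite{kkoy}. For regular lattices over varying real quadratic fields, see Kala and Park \cite{kp}.

Over a function field a definite lattice has rank at most four. The results known to us all concern the ring $\F_q[t]$ with $q$ odd. Chan and Daniels \cite{cd} proved Watson's theorem over this ring for each fixed $q$, and Bureau \cite{b} related regularity to class number one. The universal lattices over $\F_q[t]$ were characterized in \cite{cd} and by Kim, Wang and Xu \cite{kwx}. Regular lattices do exist for every odd $q$, as the classical descent of Aubry, Davenport and Cassels shows (see \cite{cl}).

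\begin{exam}\label{example}
Let $A=\F_q[t]$, let $\varepsilon\in\F_q$ be a nonsquare, and let $Q$ be one of the forms
$$x_1^2-\varepsilon x_2^2+tx_3^2,\qquad x_1^2-\varepsilon x_2^2+t(x_3^2-\varepsilon x_4^2).$$
Both are anisotropic at infinity. If $a\in A$ is locally represented, then $Q(x)=a$ for a vector $x$ over $\F_q(t)$. Choose $x$ with a common denominator $d$ of least degree, and write $x=y+z$, where $y$ is integral and the coordinates of $z$ have negative degree. Suppose that $z\neq0$. Then $d'=dQ(z)$ is a nonzero polynomial of degree less than $\deg d$, and it is a common denominator of the solution
$$x'=y+\frac{Q(y)-a}{Q(z)}\,z.$$
This is a contradiction. So both forms are regular, and the second one represents all of $A$.
\end{exam}

This leaves the question of which other function fields admit definite regular lattices, and whether they are finite in number. Two lattices are {\em similar} if they become isometric when one of the quadratic maps is multiplied by an element of $K^\times$. If $L$ has rank $n$, norm ideal $\norm(L)$ and volume $\vol(L)$, then its {\em reduced discriminant} $\vol(L)\norm(L)^{-n}$ is an integral ideal which depends only on the similarity class. We write $\delta(L)$ for its degree, and $\deg S$ for the sum of the degrees of the places in $S$. Our main result is

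\begin{thm}\label{main}
Let $K$ be a global function field of genus $g$ with full constant field $\F_q$, where $q$ is odd, and let $L$ be a definite regular $\OO_S$-lattice. Suppose that $L$ is ternary, or that $L$ is quaternary and $S$ contains a place of degree one.
\begin{enumerate}
\item[(a)] If $q\geq5$ or $L$ is quaternary, then $g=0$. In the remaining case $g\leq10$.
\item[(b)] The numbers $\deg S$ and $\delta(L)$ are bounded by an absolute constant.
\item[(c)] For each $q$ there are only finitely many such triples $(K,S,L)$, up to isomorphism and similarity.
\end{enumerate}
\end{thm}

Together with Example \ref{example}, this shows that for odd $q\geq5$ a function field admits a definite regular ternary lattice if and only if it is rational. The constant in (b) is effective and does not depend on $q$. We do not decide whether a positive genus really occurs for $q=3$, and we do not treat quaternary lattices when $S$ has no place of degree one. The restriction to odd $q$ is necessary: in characteristic two every ring $\OO_S$ has infinitely many similarity classes of definite regular ternary lattices (Theorem \ref{char2}).

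Two of our tools are well established. They are Watson's regularity preserving transformations \cite{w1,ce}, and Earnest's method \cite{e} of bounding a discriminant by means of small locally represented elements supplied by character sums. The latter gives bounds which depend on the field. To control the field, we attach to a regular lattice a family of vector bundles on the underlying curve. Regularity forces their first cohomology to vanish in a wider range than Serre duality alone provides, and in that range the Riemann--Roch theorem leaves too few sections when the genus is large.

Section 2 collects the local facts that we need, and Section 3 contains the character sum estimate. In Section 4 we use Watson transformations to pass to maximal lattices. Theorem \ref{main} is proved in Sections 5 and 6, and Section 7 deals with characteristic two.

\section{Preliminaries}

Until Section 7, $K$ is a global function field of genus $g$ with full constant field $\F_q$, and $q$ is odd. We refer to \cite{om} for quadratic lattices and to \cite{r} for function fields. For a place $v$ we denote by $K_v$, $\OO_v$, $\pi_v$ and $k_v$ the completion, its valuation ring, a fixed uniformizer and the residue field, and we put $|v|=q^{\deg v}$. The {\em leading coefficient} of an element $a$ of order $j$ is the image of $\pi_v^{-j}a$ in $k_v$. A finite set of places is identified with the sum of its members, and $N_v$ is the coefficient of $v$ in a divisor $N$.

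By Weil's theorem the divisor class number $h_K$ is at most $(1+\sqrt q)^{2g}\leq q^{2g}$, and the number of places with $|v|\leq X$ is bounded in terms of $X$ and $g$ alone. The constants implied by $O$ and $\ll$ are always absolute.

Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. For $j\in\Z$ put
$$V_v^j=\{x\in V_v:\ord_vQ(x)\geq j\}.$$

\begin{lem}\label{local}
Suppose that $V_v$ is anisotropic of dimension $n$.
\begin{enumerate}
\item[(a)] The set $V_v^j$ is a lattice. The form $\pi_v^{-j}Q$ on it is isometric to
$$\langle u_1,\ldots,u_r\rangle\perp\langle\pi_vu_{r+1},\ldots,\pi_vu_n\rangle,$$
where the $u_i$ are units, $r\leq2$ and $n-r\leq2$. Changing $j$ by one replaces $r$ by $n-r$.
\item[(b)] The quotient $V_v^j/V_v^{j+1}$, with the reduction of $\pi_v^{-j}Q$, is an anisotropic space of dimension $r$ over $k_v$. An element of order $j$ is represented by $V_v$ if and only if its leading coefficient is represented by this {\em residual space}.
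\item[(c)] We have $2\ord_vB(x,y)\geq\ord_vQ(x)+\ord_vQ(y)$ for all $x,y\in V_v$.
\item[(d)] The space $V_v$ represents exactly $n$ of the four square classes of $K_v^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an orthogonal basis $e_1,\ldots,e_n$ in which the coefficients of $\pi_v^{-j}Q$ have order $0$ or $1$. By Hensel's lemma the two resulting forms over $k_v$ are anisotropic, so each has dimension at most two, and
$$\ord_vQ\Bigl(\sum_i x_ie_i\Bigr)=\min_i\ord_v\bigl(x_i^2Q(e_i)\bigr).$$
This gives (a) and (c), and (b) follows from Hensel's lemma. For (d), note that an anisotropic form of dimension $r$ over $k_v$ represents exactly $r$ of the two square classes of $k_v^\times$.
\hfill$\square$\end{proof}

\begin{lem}\label{hadamard}
Let $L$ be a definite $\OO_S$-lattice of rank $n$. If $x_1,\ldots,x_n\in L$ are linearly independent, then
$$\delta(L)\leq\sum_{i=1}^n\deg\bigl(Q(x_i)\norm(L)^{-1}\bigr).$$
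\end{lem}
\begin{proof}
The Gram determinant $b$ of these vectors is a nonzero element of $\vol(L)$, so $\delta(L)\leq\deg(b\,\norm(L)^{-n})$. Expanding the determinant and using Lemma \ref{local}(c), we get $\ord_vb\geq\sum_i\ord_vQ(x_i)$ for $v\in S$. The lemma follows, because $\deg(a\OO_S)=-\sum_{v\in S}\ord_v(a)\deg v$ for every $a\in K^\times$.
\hfill$\square$\end{proof}

\section{A Technical Lemma}

We will need elements of $K$ which lie in prescribed local square classes and have few additional zeros.

\begin{lem}\label{character}
Let $\Sigma$ be a finite set of places, let $\infty\in\Sigma$, and let $\xi=(\xi_v)$ be an idele of $K$. There exist $a\in K^\times$ and an effective divisor $P$ supported outside $\Sigma$ such that
\begin{enumerate}
\item[(a)] $a\in\xi_vK_v^{\times2}$ for all $v\in\Sigma$;
\item[(b)] $\ord_va=\ord_v\xi_v+P_v$ for all $v\neq\infty$;
\item[(c)] $\deg P\leq2\log_q\bigl(2^{|\Sigma|}h_K(2g+\deg\Sigma)\bigr)+2\deg\infty$.
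\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be the quotient of the idele group by the subgroup
$$H=K^\times\cdot\Bigl(K_\infty^{\times2}\times\prod_{v\in\Sigma\setminus\{\infty\}}\OO_v^{\times2}\times\prod_{v\notin\Sigma}\OO_v^\times\Bigr).$$
The degree of an idele induces a surjection $G\to\Z/(2\deg\infty)\Z$. Its kernel $G_0$ is the image of the ideles of degree zero, so $|G_0|\leq2^{|\Sigma|}h_K$. Put $C=2g+\deg\Sigma$, and let $\ell$ be the least positive integer such that
$$q^{\ell/2}>|G_0|\,C\quad\text{and}\quad\ell+\deg\xi\equiv0\pmod{2\deg\infty}.$$
Then $\ell$ is at most the right side of (c). It suffices to find a place $w\notin\Sigma$ and an integer $j$ with $j\deg w=\ell$ and $\xi\pi_w^j\in H$, for we may then take $P=jw$ and let $a$ be the factor from $K^\times$.

For a character $\chi$ of $G$ put
$$\psi(\chi)=\sum_{w\notin\Sigma,\ j\deg w=\ell}\chi(\pi_w)^j\deg w.$$
If $\chi$ is one of the $2\deg\infty$ characters which are trivial on $G_0$, then $\chi(\xi)\psi(\chi)$ is the number of $\F_{q^\ell}$-points of the curve outside $\Sigma$, which is at least $q^\ell-Cq^{\ell/2}$. Every other $\chi$ is nontrivial on the ideles of degree zero, and its conductor is at most $\Sigma$ because the elements of $1+\pi_v\OO_v$ are squares. By Weil's theorem \cite[Chapter 9]{r}, its $L$-function without the Euler factors at $\Sigma$ is a polynomial of degree at most $C$, with inverse roots of absolute value at most $\sqrt q$. Hence $|\psi(\chi)|\leq Cq^{\ell/2}$. Altogether,
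$$\sum_\chi\chi(\xi)\psi(\chi)\geq2\deg\infty\cdot\bigl(q^\ell-|G_0|\,Cq^{\ell/2}\bigr)>0,$$
and the required pair $(w,j)$ exists by orthogonality.
\hfill$\square$\end{proof}

\section{Watson Transformations}

When the leading Jordan component of a local lattice is anisotropic, Watson's transformation passes to the sublattice of those vectors whose values are divisible by one more power of the prime; see \cite{ce} and \cite[Lemma 4.3]{cr}. We apply it as often as possible. A reduction of the same kind, for lattices of rank at least four over number fields, appears in \cite{kp}.

\begin{prop}\label{descent}
Let $L$ be a definite regular $\OO_S$-lattice of rank $3$ or $4$ on $V$, and let $T\supseteq S$ be the finite set of all places at which $V$ is anisotropic. Then there is a regular $\OO_T$-lattice $M$ on $V$ such that, for every $v\notin T$, the lattice $M_v$ is $\norm(M)_v$-maximal and represents every element of $\norm(M)_v$.
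\end{prop}
\begin{proof}
At almost all places $L_v$ is unimodular. There it is isotropic and $\OO_v$-maximal, and it represents all of $\OO_v$. We modify the lattice at the other places $v\notin S$, one at a time.

For $j\geq\ord_v\norm(L)$ put $\Lambda_j=L_v\cap V_v^j$. The first of these sets is $L_v$. Whenever $\Lambda_j$ is a lattice, replacing $L_v$ by $\Lambda_j$ preserves regularity. Indeed, an element locally represented by the new lattice equals $Q(x)$ for some $x\in L$ and has order at least $j$ at $v$, so that $x\in\Lambda_j$.

Suppose that $\Lambda_j$ is a lattice, and write $\Lambda_j=J\perp J'$, where $J$ is zero or $\pi_v^j\OO_v$-modular and $\norm(J')\subseteq\pi_v^{j+1}\OO_v$. If $J$ is zero or anisotropic, then $\Lambda_{j+1}=\pi_vJ\perp J'$ is a lattice as well.

If $v\in T$, then $\Lambda_j=V_v^j$ for all large $j$, and we replace $L_v$ by one of these lattices. If $v\notin T$, then $L_v$ contains isotropic vectors $x,y$ with $Q(x+y)\neq0$. Both lie in every $\Lambda_j$, so $\Lambda_j$ is not a lattice for large $j$. Hence for some $j$ the set $\Lambda_j$ is a lattice whose component $J$ is isotropic. Then $J$ is split by a hyperbolic plane, and $Q(\Lambda_j)=\pi_v^j\OO_v$. We replace $L_v$ first by $\Lambda_j$, and then by a $\pi_v^j\OO_v$-maximal lattice containing $\Lambda_j$. The second step enlarges the lattice without changing the locally represented elements, so it also preserves regularity.

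Let $L'$ be the regular $\OO_S$-lattice obtained in the end, and put $M=\OO_TL'$. Suppose that $a$ is locally represented by $M$. Since $S$ is nonempty and $h_K$ is finite, there exists $f\in\OO_T^\times$ with arbitrarily large order at every place of $T\setminus S$. For a suitable such $f$, the element $f^2a$ is locally represented by $L'$, and therefore represented by $L'$. Thus $M$ represents $a$.
\hfill$\square$\end{proof}

\section{Bounding the Genus}

Fix $T$ and $M$ as in Proposition \ref{descent}. Let $n$ be the rank of $M$, and put
$$s=\deg T,\qquad m=\delta(M).$$
A divisor $N$ is {\em admissible} if $N_v=-\ord_v\norm(M)$ for all $v\notin T$. Its coefficients at $T$ are arbitrary. For such an $N$, let $E_N$ be the vector bundle on the curve of $K$ with generic fibre $V$ whose completed stalk is $M_v$ for $v\notin T$ and $V_v^{-N_v}$ for $v\in T$. We write
$$W(N)=H^0(\OO(N)),\qquad U(N)=H^0(E_N)=\{x\in M:Q(x)\in W(N)\},$$
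$$i(N)=\dim H^1(\OO(N)),\qquad h^1(N)=\dim H^1(E_N),$$
the dimensions being taken over $\F_q$. Proposition \ref{descent} says that
\begin{equation}\label{regular}
\text{if $a\in W(N)$ is represented by $V_v$ for all $v\in T$, then $a\in Q(U(N))$.}
\end{equation}

For $v\in T$, the quotient $E_N/E_{N-v}$ is a residual space in the sense of Lemma \ref{local}. Let $r_v(N)$ be its dimension over $k_v$. The Gram determinant defines a homomorphism $(\det E_N)^{\otimes2}\to\OO(nN)$ whose divisor of zeros has degree
$$d(N)=m+\sum_{v\in T}(n-r_v(N))\deg v.$$
The Riemann--Roch theorem therefore reads
\begin{equation}\label{rr}
\dim U(N)-h^1(N)=\frac{n\deg N-d(N)}{2}+n(1-g).
\end{equation}

The quaternary case can be settled at once.

\begin{prop}\label{quaternary}
If $n=4$ and $T$ contains a place $v$ of degree one, then $g=0$ and $s\leq2$.
\end{prop}
\begin{proof}
By Lemma \ref{local}(d) and \eqref{regular}, $Q(U(N))=W(N)$ for every admissible $N$. If $W(N)=W(N-v)$, then $U(N)=U(N-v)$. Otherwise $W(N-v)$ has codimension one in $W(N)$, and the image of $U(N)$ in the residual plane at $v$ represents all of $\F_q$. A line cannot do so, and hence $U(N-v)$ has codimension two in $U(N)$. As $U(N-jv)$ and $W(N-jv)$ vanish for large $j$, we conclude that $\dim U(N)=2\dim W(N)$ for every admissible $N$.

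We have $E_{N+2v}=E_N\otimes\OO(v)$, so we may choose $N$ with $h^1(N)=i(N)=0$. Then $\dim W(N)=\deg N+1-g$, and \eqref{rr} gives $m+2s=d(N)=4-4g$. The proposition follows since $s\geq1$.
\hfill$\square$\end{proof}

For the rest of this section $n=3$. By Hilbert reciprocity $T$ has an even number of elements, and so at least two. Each $r_v(N)$ is $1$ or $2$, and it changes whenever $N_v$ is changed by one. Put
$$c(N)=4g-4+s+m-\deg N.$$
Comparing $\deg(N-T)$ with $2g-2$, we see that
\begin{equation}\label{nonspecial}
i(N-T)=0\quad\text{if}\quad c(N)\leq2g-3+m.
\end{equation}
Also, \eqref{rr} can be rewritten as
\begin{equation}\label{excess}
\dim U(N)-(\deg N+1-g)=h^1(N)-\frac{c(N)}{2}-\frac12\sum_{r_v(N)=1}\deg v.
\end{equation}

\begin{lem}\label{duality}
For every admissible $N$ we have $h^1(N)\leq2\max\{0,c(N)+1\}$.
\end{lem}
\begin{proof}
Let $Z$ be a canonical divisor, and let $D$ be the effective divisor of degree $m$ defined by the reduced discriminant of $M$. By Serre duality, $h^1(N)$ is the dimension of the space $Y$ of those $y\in V$ for which $B(y,\cdot)$ maps $E_N$ into $\OO(Z)$.

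Equip the stalk of $E_N$ at $v$ with the form $\pi_v^{N_v}Q$. It is then an $\OO_v$-maximal lattice, so its Jordan components have scale $\OO_v$ or $\pi_v\OO_v$, and it is unimodular outside the support of $T+D$. For $y\in Y$, the vector $\pi_v^{Z_v-N_v}y$ lies in the dual of this lattice. Hence
$$\ord_vQ(y)\geq N_v-2Z_v-(T+D)_v.$$
Thus $Q$ maps $Y$ into the Riemann--Roch space of $2Z+T+D-N$. This divisor has degree $c(N)$, so the space has dimension at most $\max\{0,c(N)+1\}$. The coordinates of $Q$ in a basis of it are quadratic forms on $Y$ over $\F_q$. They have no common nontrivial zero because $V$ is anisotropic, and the lemma follows from the Chevalley--Warning theorem.
\hfill$\square$\end{proof}

Let $G(N)$ be the set of those $a\in W(N)$ which, at every $v\in T$, have order exactly $-N_v$ and are represented by $V_v$. For $x>1$ put
$$f_1(x)=\frac{2\sqrt x}{x-1},\qquad f_2(x)=\frac{x}{x-1}.$$
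Both functions are decreasing, and $f_1(x)<1$ for $x\geq7$.

\begin{lem}\label{count}
Let $N$ be admissible with $i(N-T)=0$.
\begin{enumerate}
\item[(a)] For every $v\in T$ we have $h^1(N-v)\leq h^1(N)+\deg v-1$.
\item[(b)] The ratio $R(N)=|U(N)|/|G(N)|$ satisfies
$$2<R(N)=q^{\,h^1(N)-c(N)/2}\prod_{v\in T}f_{r_v(N)}(|v|).$$
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis implies that $\dim W(N)=\deg N+1-g$, and that the map $W(N)\to\bigoplus_{v\in T}k_v$ which reduces $\pi_v^{N_v}a$ at each $v$ is surjective. By Lemma \ref{local}(b), $G(N)$ is the preimage of the set of tuples of nonzero values of the residual spaces. Therefore
$$|G(N)|=q^{\deg N+1-g}\prod_{v\in T}\frac{r_v(N)}{2}\Bigl(1-\frac1{|v|}\Bigr).$$
Together with \eqref{excess} this gives the formula for $R(N)$. By \eqref{regular} every element of $G(N)$ has two representations $\pm x\in U(N)\setminus\{0\}$, whence $R(N)>2$.

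For (a), let $\overline U$ be the image of $U(N)$ in the residual space at $v$. By the long exact cohomology sequence, its codimension is $h^1(N-v)-h^1(N)$. We have just seen that $\overline U$ represents every nonzero value of the residual space. If $r_v(N)=1$, then $\overline U$ contains one of $\pm z$ for each vector $z$, and so it is the whole space. If $r_v(N)=2$, then $|\overline U|-1\geq2(|v|-1)$. In this case $\dim\overline U\geq\deg v+1$, while the residual space has dimension $2\deg v$ over $\F_q$.
\hfill$\square$\end{proof}

\begin{prop}\label{rational}
Suppose that $n=3$ and that $T$ contains a place $v_0$ of degree one. Then $g=0$ if $q\geq5$, and $g\leq10$ if $q=3$.
\end{prop}
\begin{proof}
If $i(N+v_0-T)=0$, then Lemma \ref{count}(a) applies to $N+jv_0$ for all $j\geq1$ and gives $h^1(N)\leq h^1(N+jv_0)$. The right side vanishes for large $j$ by Lemma \ref{duality}. Thus
\begin{equation}\label{vanishing}
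h^1(N)=0\quad\text{whenever}\quad i(N+v_0-T)=0.
\end{equation}
Let $\nu$ be the number of places of degree one in $T\setminus\{v_0\}$.

Suppose that $q\geq5$ and $g\geq1$. Choose an admissible $N$ with $r_v(N)=1$ for all $v\in T\setminus\{v_0\}$, and adjust its coefficient at $v_0$ so that $c(N)=0$. Then $\deg(N-T)=4g-4+m\geq2g-2$, so $h^1(N)=0$ by \eqref{vanishing}.

We claim that $i(N-T)=0$. If not, then $g=1$ and $N-T$ is principal. So $W(N-T)$ is spanned by an element $a$ with divisor $T-N$. Since $r_v(N-T)=2$ for $v\in T\setminus\{v_0\}$, every constant multiple of $a$ is represented at these places, and a suitable nonzero one is represented at $v_0$ too. By \eqref{regular} there is a nonzero $x\in U(N-T)$. Lemma \ref{local}(c) shows that $B(x,\cdot)$ maps $E_N$ into $\OO(N-T)$, which is the canonical bundle. By Serre duality $h^1(N)>0$, a contradiction.

Lemma \ref{count}(b) now applies. If $q\geq7$, it gives $2<R(N)\leq f_2(7)=\frac76$, which is absurd. If $q=5$, it gives
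$$R(N)\leq\frac54\Bigl(\frac{\sqrt5}{2}\Bigr)^\nu.$$
Consider the linear map from $U(N)$ to the product $\F_5^\nu$ of the residual lines at the places of degree one in $T\setminus\{v_0\}$, and let $\rho$ be its rank. The vectors which represent elements of $G(N)$ are sent to tuples with no zero coordinate. They yield at least $2^\nu$ different tuples, because all $2^\nu$ tuples of nonzero values of these lines occur as leading coefficients. On the other hand, a subspace of dimension $\rho$ projects injectively onto some $\rho$ coordinates, so it contains at most $4^\rho$ tuples with no zero coordinate. It follows that $\rho\geq\nu/2$, and that the vectors in question make up a proportion at most $(4/5)^\rho\leq(2/\sqrt5)^\nu$ of $U(N)$. There are at least $2|G(N)|$ of them, so
$$2\leq\Bigl(\frac{2}{\sqrt5}\Bigr)^\nu R(N)\leq\frac54,$$
which is absurd as well.

Finally, suppose that $q=3$ and $g\geq2$. This time choose $N$ with $c(N)=2g-3$, with $r_v(N)=2$ at the places of degree one in $T\setminus\{v_0\}$, and with $r_v(N)=1$ at the places of $T$ of higher degree. By \eqref{nonspecial}, \eqref{vanishing} and Lemma \ref{count}(b),
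$$2<3^{(3-2g)/2}\cdot\sqrt3\cdot\Bigl(\frac32\Bigr)^\nu.$$
Ihara \cite{i} proved that the number of places of degree one is at most
$$q+1+\tfrac12\Bigl(\sqrt{(8q+1)g^2+4(q^2-q)g}-g\Bigr).$$
For $q=3$ this is less than $2g+6$, so $\nu\leq2g+4$. We obtain $(4/3)^g<729/32$, which forces $g\leq10$.
\hfill$\square$\end{proof}

\begin{prop}\label{nonrational}
If $n=3$ and $T$ contains no place of degree one, then $g=0$.
\end{prop}
\begin{proof}
Suppose that $g\geq1$. Let $v_0\in T$ have the least degree $k$, and put $X=q^k\geq9$. Choose an admissible $N$ with $r_v(N)=1$ for $v\in T\setminus\{v_0\}$ and $-k\leq c(N)\leq-1$. Then $h^1(N)=0$ by Lemma \ref{duality}, and $i(N-T)=0$ by \eqref{nonspecial}. Since $|T|\geq2$, Lemma \ref{count}(b) gives
\begin{equation}\label{near}
2<R(N)\leq\sqrt X\,f_2(X)f_1(X)=\frac{2X^2}{(X-1)^2}\leq\frac{81}{32}.
\end{equation}
Each of the numbers
$$q^{-1/2},\qquad f_1(X)/f_2(X),\qquad f_1(X),\qquad f_1(qX)/f_1(X)$$
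is at most $\frac34$, and $\frac34\cdot\frac{81}{32}<2$. So we must have, respectively,
$$c(N)=-k,\qquad r_{v_0}(N)=2,\qquad T=\{v_0,v_1\},\qquad\deg v_1=k.$$

The divisor $N'=N-v_0$ has $c(N')=0$ and $r_{v_0}(N')=r_{v_1}(N')=1$. By Lemma \ref{count}(a), $h^1(N')\leq k-1$. If $i(N'-T)$ were zero, Lemma \ref{count}(b) would give
$$2<R(N')\leq\frac Xq\,f_1(X)^2=\frac{4X^2}{q(X-1)^2}\leq\frac{27}{16}.$$
Hence $i(N'-T)>0$. As $\deg(N'-T)=4g-4+m$, this means that $g=1$ and that $N'-T$ is principal. After scaling $Q$ by an element of $K^\times$ we may assume that $N'=T$. Then $\norm(M)=\OO_T$ and $N=2v_0+v_1$.

The zero divisor is now admissible, with $r_{v_0}(0)=r_{v_1}(0)=2$. By \eqref{regular} the space $U(0)$ represents every constant, so it contains a plane $H$ over $\F_q$. The binary lattice $M'=\OO_TH$ is unimodular, and thus $M=M'\perp M''$ with $M''$ of rank one. At each $v\in T$ the residual plane is anisotropic, and it is spanned over $k_v$ by the image of $H$, because $\OO_vH$ is unimodular. Consequently the nonzero values of $M'$ have even order at $v$, and those of $M''$ have odd order.

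An element of $G(N)$ has order $-2$ at $v_0$ and order $-1$ at $v_1$. So in any representation of it by $x'+x''$, with $x'\in M'$ and $x''\in M''$, both summands are nonzero. The four vectors $\pm x'\pm x''$ show that $R(N)\geq4$, contrary to \eqref{near}.
\hfill$\square$\end{proof}

\section{Bounding the Discriminant}

We keep the notation of Section 5, and we first bound the set of anisotropic places.

\begin{prop}\label{places}
If $n=3$, then $s=O(1)$.
\end{prop}
\begin{proof}
By Propositions \ref{rational} and \ref{nonrational}, $g\leq10$. Let $v_0\in T$ have the least degree $k$, put $X=q^k$, and let $v_1$ be another place in $T$. Choose an admissible $N$ with $r_v(N)=1$ for $v\in T\setminus\{v_0\}$ and $-k-2\leq c(N)\leq-3$. By Lemma \ref{duality}, \eqref{nonspecial} and Lemma \ref{count}(b),
\begin{equation}\label{sbound}
2<q^{-c(N)/2}f_{r_{v_0}(N)}(X)\prod_{v\in T\setminus\{v_0\}}f_1(|v|).
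\end{equation}
We have $f_1(x)\leq3x^{-1/2}$ for $x\geq3$, and hence $f_1(x)\leq x^{-1/4}$ for $x\geq81$. There are $O(1)$ places with $|v|<81$. Using the first estimate at $v_1$ and the second at the places of $T\setminus\{v_0,v_1\}$, we get
$$1\ll q^{(k+2)/2}\,q^{-(\deg v_1)/2}\,q^{-(s-k-\deg v_1)/4}\leq q^{1-(s-2k)/4}.$$
Thus $s\leq2k+O(1)$, and it remains to bound $k$.

Suppose that $k$ exceeds a sufficiently large absolute constant. Then $T=\{v_0,v_1\}$, and $g=0$ by Proposition \ref{nonrational}. If $r_{v_0}(N)=1$, the right side of \eqref{sbound} is at most $9q^{1-k/2}<2$. So $r_{v_0}(N)=2$, and \eqref{sbound} gives $q^{(c(N)+k)/2}<\frac94$, whence $c(N)+k\leq1$. The divisor $N'=N-v_0$ therefore satisfies
$$r_{v_0}(N')=r_{v_1}(N')=1,\qquad -2\leq c(N')\leq1.$$
It follows that $h^1(N')\leq4$ by Lemma \ref{duality}, that $i(N'-T)\leq4$ since $\deg(N'-T)\geq-5$, and that $\dim W(N')=\deg N'+1$. By \eqref{excess},
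\begin{equation}\label{few}
|U(N')|\leq q^{5-k}\,|W(N')|.
\end{equation}

The image of $W(N')$ in $k_{v_0}\oplus k_{v_1}$ is a subgroup $I$ of index at most $q^4$. The set $G(N')$ is the preimage of a product $\Omega$ of two square classes. By Poisson summation, $|I\cap\Omega|/|I|$ is the sum of the normalized Fourier coefficients of the indicator function of $\Omega$ over the additive characters which are trivial on $I$. The trivial character contributes at least $\frac14(1-X^{-1})^2$. Every other character contributes at most $X^{-1/2}$ in absolute value, because a quadratic Gauss sum over $k_v$ has absolute value $|v|^{1/2}$. Hence
$$\frac{|G(N')|}{|W(N')|}\geq\frac14\Bigl(1-\frac1X\Bigr)^2-q^{4-k/2}\geq\frac15.$$
But $|G(N')|\leq|U(N')|$ by \eqref{regular}, and for large $k$ this contradicts \eqref{few}.
\hfill$\square$\end{proof}

We return to the original lattice $L$.

\begin{prop}\label{discriminant}
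Let $L$ be a definite regular $\OO_S$-lattice of rank $n\in\{3,4\}$. Then $\delta(L)$ is bounded by a constant depending only on $g$ and $\deg S$.
\end{prop}
\begin{proof}
Fix $\infty\in S$, and let $\Sigma$ consist of $S$ and the places dividing the reduced discriminant of $L$. Thus $\deg\Sigma\leq\delta(L)+\deg S$. Choose an idele $\xi$ such that $\xi_v$ is a value of $V_v$ for $v\in S$, and a value of $L_v$ which generates $\norm(L)_v$ for $v\notin S$. Let $a$ and $P$ be given by Lemma \ref{character}.

The element $a$ is locally represented by $L$. This is clear at $S$. At a place of $\Sigma\setminus S$, it differs from $\xi_v$ by the square of a unit. At a place outside $\Sigma$, the lattice $L_v$ is modular of rank at least three and represents all of $\norm(L)_v$. By regularity $a=Q(x)$ for some $x\in L$, and $\deg(a\,\norm(L)^{-1})=\deg P$.

Let $\xi_\infty$ run through the $n$ square classes represented by $V_\infty$. We obtain vectors $x_1,\ldots,x_n\in L$. They are linearly independent, since by Lemma \ref{local}(d) a proper subspace of $V_\infty$ represents fewer than $n$ square classes. Lemmas \ref{hadamard} and \ref{character} now give
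$$\delta(L)\leq8|\Sigma|\log_q2+8\log_q(2g+\deg\Sigma)+16g+8\deg S.$$
A place with $|v|\geq2^{16}$ satisfies $\log_q2\leq\frac1{16}\deg v$, and the number of other places is bounded in terms of $g$. Therefore
$$\delta(L)\leq\tfrac12\delta(L)+8\log_3\bigl(\delta(L)+2g+\deg S\bigr)+C,$$
where $C$ depends only on $g$ and $\deg S$. This bounds $\delta(L)$.
\hfill$\square$\end{proof}

\medskip\noindent{\sc Proof of Theorem \ref{main}.}
Apply Proposition \ref{descent} to $L$. Part (a) follows from Propositions \ref{quaternary}, \ref{rational} and \ref{nonrational}. Since $S\subseteq T$, Propositions \ref{quaternary} and \ref{places} bound $\deg S$, and then Proposition \ref{discriminant} bounds $\delta(L)$. This is (b).

For (c), fix $q$. Up to isomorphism there are finitely many function fields of genus at most ten over $\F_q$, and each has finitely many sets of places of bounded degree. So we may fix $K$ and $S$. The class group of $\OO_S$ is finite, so after scaling we may assume that $\norm(L)$ belongs to a fixed finite set of integral ideals. By (b) the volume $\vol(L)$ then belongs to a finite set too. In particular $L_v$ is unimodular outside a fixed finite set of places. This leaves finitely many possibilities for the discriminant and the Hasse invariants of $V$, and hence for $V$. On a given space, the lattices of integral scale and given volume fall into finitely many isometry classes \cite[103:4]{om}.
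\hfill$\square$\medskip

Call $L$ {\em universal} if $Q(L)=\OO_S$. The following consequence is a counterpart of Kitaoka's conjecture for curves with one rational point at infinity.

\begin{cor}
Let $q$ be odd, and let $S$ consist of a single place $\infty$ of degree one. There is a definite universal $\OO_S$-lattice if and only if $\OO_S\cong\F_q[t]$.
\end{cor}
\begin{proof}
A universal lattice is regular. Since $\OO_S$ meets all four square classes of $K_\infty^\times$, a definite universal lattice is quaternary by Lemma \ref{local}(d). So $g=0$ by Theorem \ref{main}, and $\OO_S$ is a polynomial ring. The converse is Example \ref{example}.
\hfill$\square$\end{proof}

\section{Characteristic Two}

In characteristic two a ternary quadratic space is nondegenerate if its half-discriminant is nonzero, and the volume of a lattice is defined by means of half-discriminants. The definitions of definite, regular and universal lattices are unchanged. For the facts on quaternion algebras used below, see \cite[Chapters 6 and 14]{v}.

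\begin{thm}\label{char2}
Let $K$ be a global field of characteristic two, and let $S$ be a nonempty finite set of places. There are infinitely many similarity classes of definite universal, and hence regular, ternary $\OO_S$-lattices.
\end{thm}
\begin{proof}
Choose a quaternion algebra over $K$ which is ramified at every place of $S$. Let $V$ be its subspace of elements of reduced trace zero, and let $Q$ be the reduced norm. In a standard basis $Q$ has the shape $x^2+b(y^2+yz+az^2)$ with $b\neq0$, so $V$ is a nondegenerate ternary space. It is anisotropic at the places of $S$.

The field $K^{1/2}$ is a purely inseparable quadratic extension of $K$, with local degree two at every place. It therefore splits the algebra and embeds into it. On $K^{1/2}$ the reduced trace is zero and the reduced norm is $x\mapsto x^2$. Thus
$$L_0=\{x\in K^{1/2}:x^2\in\OO_S\}$$
is a lattice of rank two in $V$ with $Q(L_0)=\OO_S$.

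Take $z\in V\setminus K^{1/2}$, and multiply it by a nonzero element of $\OO_S$ so that $Q(L_0+\OO_Sz)\subseteq\OO_S$. For every nonzero $f\in\OO_S$, the ternary lattice $L_f=L_0+\OO_Sfz$ is definite and universal. Its norm ideal is $\OO_S$ and its volume is $f^2\vol(L_1)$. So the $L_f$ have infinitely many different reduced discriminants, and they lie in infinitely many similarity classes.
\hfill$\square$\end{proof}

\begin{thebibliography}{99}

\bibitem{b} J. Bureau, Representation properties of definite lattices in function fields, Ph.D. thesis, Louisiana State University, 2006.

\bibitem{cd} W.K. Chan, J. Daniels, Definite regular quadratic forms over $\F_q[T]$, Proc. Amer. Math. Soc. 133 (2005) 3121--3131.

\bibitem{ce} W.K. Chan, A.G. Earnest, Discriminant bounds for spinor regular ternary quadratic lattices, J. London Math. Soc. (2) 69 (2004) 545--561.

\bibitem{ci} W.K. Chan, M.I. Icaza, Positive definite almost regular ternary quadratic forms over totally real number fields, Bull. London Math. Soc. 40 (2008) 1025--1037.

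\bibitem{cr} W.K. Chan, J. Ricci, The representation of integers by positive ternary quadratic polynomials, J. Number Theory 156 (2015) 75--94.

\bibitem{cl} P.L. Clark, Euclidean quadratic forms and ADC forms: I, Acta Arith. 154 (2012) 137--159.

\bibitem{e} A.G. Earnest, The representation of binary quadratic forms by positive definite quaternary quadratic forms, Trans. Amer. Math. Soc. 345 (1994) 853--863.

\bibitem{i} Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981) 721--724.

\bibitem{jks} W.C. Jagy, I. Kaplansky, A. Schiemann, There are 913 regular ternary forms, Mathematika 44 (1997) 332--341.

\bibitem{kkoy} V. Kala, S.D. Kominers, M. Oller, P. Yatsyna, Kitaoka's Conjecture on universal quadratic forms is true, arXiv:2611.37744.

\bibitem{kp} V. Kala, D. Park, Regular quadratic lattices are rare over real quadratic fields, arXiv:2611.27574.

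\bibitem{kwx} M.-H. Kim, Y. Wang, F. Xu, Universal quadratic forms over polynomial rings, J. Korean Math. Soc. 45 (2008) 1311--1322.

\bibitem{om} O.T. O'Meara, Introduction to Quadratic Forms, Springer, 1963.

\bibitem{r} M. Rosen, Number Theory in Function Fields, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{v} J. Voight, Quaternion Algebras, Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem{w1} G.L. Watson, Some problems in the theory of numbers, Ph.D. thesis, University of London, 1953.

\bibitem{w2} G.L. Watson, The representation of integers by positive ternary quadratic forms, Mathematika 1 (1954) 104--110.

\end{thebibliography}

\end{document}
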